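\documentclass[10pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[vmargin=1in, hmargin=1.3in]{geometry}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{againA}{Theorem A}
\newtheorem*{againB}{Theorem B}
\newtheorem*{againC}{Theorem C}
\newtheorem*{againD}{Theorem D}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
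\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Int}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\E}{\mathcal{E}}

\title{Flexible Surfaces in Simply Connected 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Hirose by showing that every non-characteristic homology class in a closed simply connected smooth 4-manifold is represented by a flexible surface, one whose mapping classes all extend to ambient diffeomorphisms. Every characteristic class has a spin-flexible representative. In fact one stabilization makes any surface with cyclic knot group (spin) flexible. The stabilization cannot be omitted: we show that the smoothly extendable mapping classes of a plane curve are exactly its algebraic monodromies, and we determine all genera of (spin) flexible representatives for every class in $\CP^2$ and $S^2\times S^2$.
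\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented smooth 4-manifold and $\Sigma\subset M$ a closed connected oriented surface. The \textit{extendable subgroup} $\E(M,\Sigma)\leq \Mod(\Sigma)$ consists of the mapping classes induced by orientation preserving diffeomorphisms of the pair $(M,\Sigma)$, and $\Sigma$ is \textit{flexible} if $\E(M,\Sigma)=\Mod(\Sigma)$. When $H_1(M;\Z)=0$ and $\Sigma$ is \textit{characteristic}, meaning dual to $w_2(M)$, extendable classes must preserve Rochlin's quadratic form $q_\Sigma$. Such a surface is \textit{spin-flexible} if $\E(M,\Sigma)$ is the whole stabilizer $\Mod(\Sigma)[q_\Sigma]$. We write \textit{(spin) flexible} to mean spin-flexible for characteristic surfaces and flexible for all others. The following question is due to Hirose (see \cite[Question 1.1]{Lehman}).

\begin{question}\label{q:hirose}
Does every non-characteristic class in the second homology of a simply connected 4-manifold contain a flexible surface?
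\end{question}

Lehman \cite[Theorem A]{Lehman} proved that this, and its analogue for characteristic classes, holds in $\CP^2$ and $S^2\times S^2$. We settle the general case.

\begin{maintheorem}\label{thmA}
Let $M$ be simply connected. Every class $x\in H_2(M;\Z)$ has a (spin) flexible representative, and has one in every sufficiently large genus.
\end{maintheorem}

The \textit{stabilization} of $\Sigma$ is the connected sum $\Sigma\# T\subset M\# S^4\cong M$ with an unknotted torus $T\subset S^4$. Theorem \ref{thmA} follows from the next result, which was known for plane curves \cite[Theorem B]{Lehman}.

\begin{maintheorem}\label{thmB}
Let $M$ be simply connected and let $\Sigma\subset M$ be any surface with $\pi_1(M\setminus\Sigma)$ cyclic. Then $\Sigma\# T$ is (spin) flexible, and the extensions can be chosen isotopic to the identity of $M$.
\end{maintheorem}

Theorem \ref{thm:criterion} gives the necessary and sufficient condition behind this statement, with no assumption on $\pi_1(M)$ or $\pi_1(M\setminus \Sigma)$.

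Lehman also asked for flexible representatives of minimal genus. The natural candidates in $\CP^2$ are the smooth plane curves $X_d$ of degree $d$. They are (spin) flexible for $d\leq 5$ \cite{HiroseCP2,SalterQuintic}. For $d\geq 6$, Lehman and Lewis \cite{LehmanLewis} showed that they are \textit{topologically} (spin) flexible and left the smooth problem open. The monodromy group of the family of smooth degree $d$ curves is a lower bound for $\E(\CP^2,X_d)$, and it equals the stabilizer of a $(d-3)$-spin structure $\phi_d$ \cite{SalterToric,CalderonSalter}. We show that nothing else extends.

\begin{maintheorem}\label{thmC}
Let $d\geq 6$. The extendable subgroup of any genus minimizing representative of $d[\CP^1]\in H_2(\CP^2;\Z)$ preserves a $(d-3)$-spin structure. For a smooth plane curve,
\[\E(\CP^2,X_d)=\Mod(X_d)[\phi_d].\]
\end{maintheorem}

This leads to the optimal form of \cite[Theorem A]{Lehman}. Let $g_{\min}(x)$ be the least genus of a representative of $x$. By \cite{KM,MST}, it equals $\frac12(|d|-1)(|d|-2)$ for $x=d[\CP^1]\neq 0$ and $(|a|-1)(|b|-1)$ for $x=(a,b)\in H_2(S^2\times S^2;\Z)$ with $ab\neq 0$. It is zero for the other classes of these two manifolds. Put $\epsilon(x)=1$ if
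\begin{itemize}
\item $x=d[\CP^1]$ with $|d|\geq 6$, or
\item $x=(a,b)$ with $|a|,|b|\geq 2$ and $\gcd(|a|-2,|b|-2)\geq 3$, or
\item $x=(a,b)$ with $\{|a|,|b|\}=\{2,4\}$,
\end{itemize}
and put $\epsilon(x)=0$ otherwise. Here $\gcd(0,k)=k$ for all $k\geq 0$.

\begin{maintheorem}\label{thmD}
Let $M=\CP^2$ or $S^2\times S^2$. A class $x\in H_2(M;\Z)$ has a (spin) flexible representative of genus $g$ if and only if $g\geq g_{\min}(x)+\epsilon(x)$.
\end{maintheorem}

In a general simply connected $M$, Theorem \ref{thmB} gives a (spin) flexible representative of genus $g_{\min}(x)+1$ as soon as some genus minimizing representative has cyclic knot group. We do not know whether this bound holds for every class. \newline

\textbf{Context and Related Work.} Unknotted surfaces in $S^4$ are spin-flexible by work of Montesinos \cite{Montesinos} and Hirose \cite{HiroseS4}. Hirose and Yasuhara \cite{HiroseYasuhara} produced flexible surfaces in several other 4-manifolds, and showed that any surface in a simply connected $M$ can be made flexible by changing both the ambient manifold and the homology class. The representatives in \cite{Lehman} are assembled from Seifert surfaces of braid closures, and the proofs there use generating sets for framed mapping class groups. Our proof of Theorem \ref{thmB} uses no model of $\Sigma$. It is an analogue for surfaces of Wall's construction of diffeomorphisms of $M\#(S^2\times S^2)$ by moving a surgery circle \cite{Wall}, and it relies on a framed version of Boyle's classification of 1-handles \cite{Boyle}.

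In the topological category, Pyronneau \cite{Pyronneau} treats surfaces with simply connected complement. Lehman and Lewis \cite{LehmanLewis} treat sufficiently ample curves, and exhibit Seifert surfaces which become topologically spin-flexible only after a stabilization. In the opposite direction, Niu \cite{Niu} uses the peripheral subgroup to construct surfaces with trivial extendable subgroup. Baykur and Sunukjian \cite{BS26} show that iterated rim surgery can force the smooth extendable subgroup to act on homology by $\pm 1$. Theirs is the closest antecedent of Theorem \ref{thmC}. They use the Newton polytope of the relative Seiberg--Witten invariant of Fintushel and Stern \cite{FS}, up to translation, and this constrains the action on $H_1(\Sigma;\Z)$. We use the barycenter of the invariant. This applies to every genus minimizing surface in the class, and it also constrains the Torelli group. Chen \cite{Chen} has proved, by different methods, that extendable classes and monodromies coincide for threefolds in $\CP^4$. \newline

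\textbf{General overview.} View $Z=\Sigma\#T$ as $\Sigma$ with a tube attached, and let $m$ be the belt circle of the tube. Drag a foot of the tube around a loop in $\Sigma$. If the knot group is cyclic, the stretched tube can be pulled back to its original position, and we obtain an extendable mapping class of $Z$. Besides these classes we have $T_m^2$ and the twist $T_c$ about one Hopf band curve $c$. A surgery argument on $Z$ shows that, under the group they generate, every nonseparating curve is equivalent to $m$ or to $c$. This gives the spin mapping class group. If $\Sigma$ is not characteristic, some motion of the tube changes its framing, so $T_m$ extends and $Z$ is flexible.

For Theorem \ref{thmC} we blow up until $\Sigma$ has square zero, and take the fiber sum $X$ with a Lefschetz fibration whose monodromy is all of $\Mod(\Sigma)$. Each extendable class induces a diffeomorphism of $X$. These diffeomorphisms permute a set of basic classes whose Seiberg--Witten invariants add up to $\pm1$. The weighted average of this set is therefore an invariant \textit{integral} class. It determines a higher spin structure on $\Sigma$, just as a root of the adjoint bundle does on an algebraic curve. \newline

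\textbf{Outline of the paper.} Section 2 constructs extendable classes by moving a 1-handle. Section 3 shows that they generate the (spin) mapping class group. Theorems \ref{thmA} and \ref{thmB} are proved in Section 4, Theorem \ref{thmC} in Section 5, and Theorem \ref{thmD} in Section 6. \newline

\textbf{Conventions and notation.} Manifolds and maps are smooth, and corners are rounded without comment. Both $M$ and $\Sigma$ are closed, connected and oriented. We write $\E_0(M,\Sigma)\leq\E(M,\Sigma)$ for the classes that have an extension isotopic to the identity of $M$. A \textit{curve} on a surface is a simple closed curve or its isotopy class, and $T_\gamma$ is the Dehn twist about $\gamma$. Two curves are \textit{dual} if their geometric intersection number $i(\cdot,\cdot)$ is one. In a closed 4-manifold we identify $H_2$ with $H^2$.

\section{Extension Methods and Framed Meridians}

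We first describe the spin obstruction in terms of the frame bundle of the exterior. The same bundle then controls the motions of a 1-handle, and these give the extendable classes of Proposition \ref{prop:push}.

\subsection{Spin structures and Rochlin's form}
An \textit{$r$-spin structure} on $\Sigma$ is a class $\phi\in H^1(UT\Sigma;\Z/r)$ taking the value $1$ on the fiber of the unit tangent bundle. Its stabilizer is $\Mod(\Sigma)[\phi]$. For an oriented curve $\gamma$, we write $\phi(\gamma)$ for the value of $\phi$ on the tangent lift of $\gamma$. The formula $q(\gamma)=\phi(\gamma)+1$ identifies 2-spin structures with quadratic forms $q$ on $H_1(\Sigma;\Z/2)$ refining the intersection pairing \cite{Johnson}.

Suppose that $H_1(M;\Z)=0$ and $\Sigma$ is characteristic. \textit{Rochlin's form} is given by
\[q_\Sigma(\gamma)=|\Int(F)\cap\Sigma|+e(F) \bmod 2,\]
where $F\subset M$ is an oriented surface bounded by $\gamma$ and $e(F)$ is its normal Euler number relative to the normal direction of $\gamma$ in $\Sigma$ \cite{FK}. It is preserved by $\E(M,\Sigma)$.

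\subsection{The framed meridian}
Now let $\Sigma\subset M$ be arbitrary. Let $N$ be a closed tubular neighborhood, identified with the unit normal disk bundle. Put $Y=\partial N$, $E=M\setminus\Int(N)$ and $G=\pi_1(E)$, and let $\mu\in G$ be the meridian through a base point in $Y$.

Let $\Fr(E)$ be the bundle of positive frames of $TE$, and put $\widehat G=\pi_1(\Fr(E))$. The kernel of $\widehat G\to G$ is generated by the image $z$ of the generator of $\pi_1(SO(4))$. The element $z$ is central and $z^2=1$. The circle acts on $N$ by rotating the fibers, and hence acts on $\Fr(E)|_Y$. The orbit of the base frame is a lift $\widehat\mu\in\widehat G$ of $\mu$, which we call the \textit{framed meridian}.

\begin{defn}
The surface $\Sigma$ is \textit{simple} if $G=\langle\mu\rangle$. It is \textit{meridional} if the peripheral subgroup, that is the image of $\pi_1(Y)\to G$, equals $\langle\mu\rangle$. It is of \textit{spin type} if $z\notin\langle\widehat\mu\rangle$.
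\end{defn}

None of these conditions depends on the base point or base frame. Simple surfaces are meridional.

\begin{lemma}\label{lem:char}
A characteristic surface is of spin type. A simple surface of spin type is characteristic.
\end{lemma}

\begin{proof}
Spin structures on $E$ are homomorphisms $s:\widehat G\to\Z/2$ with $s(z)=1$. Shrinking the meridian across a normal disk deforms $\widehat\mu$ to a full rotation of a frame. Hence $s$ extends across that disk if and only if $s(\widehat\mu)=1$. By obstruction theory, $\Sigma$ is characteristic if and only if some spin structure on $E$ fails to extend across a normal disk \cite[Theorem 2.4]{KT}, that is, if and only if there is a homomorphism $s$ with $s(z)=1$ and $s(\widehat\mu)=0$. This forces $z\notin\langle\widehat\mu\rangle$. Conversely, if $\Sigma$ is simple and of spin type then $\widehat G=\langle\widehat\mu\rangle\times\langle z\rangle$, and projection to the second factor is such a homomorphism.
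\end{proof}

The next construction is a variant of the descent of spin structures in \cite{KT}. Let $Q=UT\Sigma\times_\Sigma Y$ be the space of pairs $(v,n)$ of a unit tangent vector and a unit normal vector at the same point. Write $J$ for the positive quarter turn in either plane. Using a normal connection, $(v,Jv,n,Jn)$ is a frame at the point $n\in Y$, and this defines a map $j:Q\to\Fr(E)$. A full rotation of $v$ maps to $z$ and a full rotation of $n$ maps to $\widehat\mu$.

\begin{lemma}\label{lem:form}
If $\Sigma$ is meridional and of spin type, then $j$ determines a quadratic form $q^\Sigma$ on $H_1(\Sigma;\Z/2)$ with $\E(M,\Sigma)\leq\Mod(\Sigma)[q^\Sigma]$.
\end{lemma}

\begin{proof}
By hypothesis, the image of $j_*:\pi_1(Q)\to\widehat G$ is $\langle\widehat\mu\rangle\times\langle z\rangle$. Projecting to $\langle z\rangle=\Z/2$ gives a class in $H^1(Q;\Z/2)$, independent of the base point. It vanishes on the fiber of $Q\to UT\Sigma$, so it descends to a 2-spin structure on $\Sigma$. Let $q^\Sigma$ be the associated form. A diffeomorphism of $(M,\Sigma)$ preserving both orientations can be isotoped to act on $N$ by a bundle isometry. Its derivative then commutes with $j$ up to homotopy and preserves $z$ and $\widehat\mu$. Hence it preserves $q^\Sigma$.
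\end{proof}

\subsection{Extension methods}
We need one known source of extendable twists.

\begin{proposition}[Hirose {\cite[Proposition 2.1]{HiroseCP2}}; see also {\cite[Section 2]{Lehman}}]\label{prop:hopf}
Let $B\subset M$ be a 4-ball with $\Sigma\cap B\subset\partial B$. If an annular neighborhood of a curve $c\subset\Sigma$ is a Hopf band in $\partial B$, then $T_c\in\E_0(M,\Sigma)$.
\end{proposition}

\textbf{Handles.} Fix embeddings $\iota_0,\iota_1:D^2\to\Sigma$ with disjoint images, called the \textit{feet}, exactly one of which preserves orientation. A \textit{handle} is an embedding $h:[0,1]\times D^2\to M$ with $h(0,\cdot)=\iota_0$ and $h(1,\cdot)=\iota_1$, whose image meets $N$ only in a radial collar of each foot. Surgery on $h$ replaces the feet by the tube $h([0,1]\times S^1)$. The result is an oriented surface $Z$ homologous to $\Sigma$, with \textit{belt circle} $m=h(\{\frac12\}\times S^1)$.

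Along the part of the core $h([0,1]\times\{0\})$ lying in $E$, complete the three partial derivatives of $h$ to a positive frame. This gives a path $\widehat h$ in $\Fr(E)$. Let $\widehat\mu_0,\widehat\mu_1$ be the framed meridians based at its initial and final points. Define
\[\theta(t,w)=(t,e^{2\pi i\beta(t)}w),\]
where $\beta$ increases from $0$ to $1$ in a short interval about $t=\frac12$ and is constant elsewhere. The handle $h\theta$ has the same image as $h$, its path of frames is homotopic to $\widehat h\cdot z$, and $\theta$ restricts to $T_m^{\pm1}$ on the tube.

The following lemma is Boyle's argument \cite{Boyle}, with the parametrization of the handle taken into account.

\begin{lemma}\label{lem:handles}
Let $h,h'$ be handles which agree in $N$. Suppose that $\widehat h'$ is homotopic rel endpoints to $\widehat\mu_0^{\,a}\cdot\widehat h\cdot\widehat\mu_1^{\,b}\cdot z^k$ for some integers $a,b,k$. Then an isotopy of $M$ which fixes $\Sigma$ pointwise carries $h'$ to $h\theta^k$.
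\end{lemma}

\begin{proof}
Replacing $h$ by $h\theta^k$, we may take $k=0$. On a slightly larger tubular neighborhood, choose a rotation invariant bump function $\chi$ which equals $1$ near the part of $N$ over the first foot and is supported close to that set. Let $\rho_s$, $s\in[0,1]$, rotate the normal circles through the angle $2\pi s\chi$. This isotopy fixes $\Sigma$ pointwise and preserves $N$. The handle $\rho_1h'$ agrees with $h'$ in $N$, and the family $\rho_sh'$ shows that its path of frames is homotopic to $\widehat\mu_0^{-1}\cdot\widehat h'$. The same move is available at the second foot, so we may take $a=b=0$.

We now have a homotopy from $\widehat h'$ to $\widehat h$, which we may take to be constant near the endpoints. It projects to a homotopy of the cores in $E$. Since $\dim E=4$, a small perturbation makes this an isotopy of arcs, and we extend it to an isotopy of $E$ fixed near $Y$. Along the moving core there are two families of frames: the given homotopy, and the image of $\widehat h'$ under the ambient isotopy. They differ by a map $[0,1]^2\to GL_4^+(\R)$ which is the identity on three sides of the square, and so is null-homotopic on the fourth.

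Thus we may assume that $h$ and $h'$ have the same core, and that their frames differ by a null-homotopic loop in $GL^+_4(\R)$. As $\pi_1(SO(3))\to\pi_1(SO(4))$ is an isomorphism, the two normal framings of the core are homotopic rel endpoints. Thicken both handles to tubular neighborhoods of the core which agree near $Y$. Uniqueness of tubular neighborhoods, relative to $Y$, completes the proof.
\end{proof}

\begin{defn}\label{def:push}
Let $\varphi$ be a diffeomorphism of $\Sigma$ which is the identity near the feet and is isotopic to the identity of $\Sigma$. The isotopy is allowed to move the feet. Extending $\varphi$ by the identity over the tube gives a class $\overline\varphi\in\Mod(Z)$, which we call a \textit{push}.
\end{defn}

\begin{proposition}\label{prop:push}
Let $Z$ be obtained from $\Sigma$ by surgery on a handle $h$ with belt circle $m$.
\begin{enumerate}
\item $T_m^2\in\E_0(M,Z)$.
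\item If $\Sigma$ is not of spin type, then $T_m\in\E_0(M,Z)$.
\item If $\Sigma$ is meridional and $\overline\varphi$ is a push, then $\overline\varphi$ or $\overline\varphi\,T_m$ belongs to $\E_0(M,Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $z^2=1$, Lemma \ref{lem:handles} gives an isotopy fixing $\Sigma$ and carrying $h$ to $h\theta^2$. It returns $Z$ to itself and induces $T_m^{\pm2}$. This proves (a), which is the classical tube isotopy. If $z$ is a power of $\widehat\mu_0$, the same lemma carries $h$ to $h\theta$, and this proves (b).

For (c), lift an isotopy from the identity to $\varphi$ to a family $\Phi_s$ of bundle isometries of $N$. The feet are disks, so after composing with a family of fiberwise rotations we may assume that $\Phi_1$ is the identity over a neighborhood of them. Extend $\Phi_s$ to an isotopy of $M$. Then $h'=\Phi_1h$ is a handle which agrees with $h$ in $N$. The family $\Phi_sh$ gives a homotopy
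\[\widehat h'\simeq\lambda_0^{-1}\cdot\widehat h\cdot\lambda_1,\]
where the loops $\lambda_0,\lambda_1$ in $\Fr(E)$ lie over loops in $Y$. Since $\Sigma$ is meridional, $\lambda_0\in\langle\widehat\mu_0,z\rangle$ and $\lambda_1\in\langle\widehat\mu_1,z\rangle$. So Lemma \ref{lem:handles} applies for some $k$. Following $\Phi_s$ by the isotopy of that lemma, we reach a diffeomorphism $\Psi$ with $\Psi|_\Sigma=\varphi$ and $\Psi h=h\theta^k$. It preserves $Z$ and induces $\overline\varphi\,T_m^{\pm k}$. Now use (a).
\end{proof}

\section{Generating Spin Mapping Class Groups}

This section is purely two-dimensional. Let $Z$ be a closed surface of genus $g\geq1$ and $m\subset Z$ a nonseparating curve. We regard $Z$ as a surface $\Sigma$ of genus $g-1$ with a tube attached, with belt circle $m$, so that pushes are defined as in Definition \ref{def:push}. Pushes commute with $T_m$. We use the following result.

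\begin{theorem}[Calderon--Salter {\cite[Proposition 5.1]{CalderonSalter}}]\label{thm:CS}
If $g\geq3$ and $q$ is a quadratic form on $H_1(Z;\Z/2)$, then $\Mod(Z)[q]$ is generated by the twists about nonseparating curves $\gamma$ with $q(\gamma)=1$.
\end{theorem}

\subsection{Surgery on curves}
We adapt Lickorish's reduction of intersection numbers \cite{Lickorish}. The point is to obtain two simpler curves that differ by $T_m$, since only one of them will lie in the orbit we need.

\begin{lemma}\label{lem:surgery}
Let $m,\gamma$ be nonseparating curves meeting transversely in $n\geq2$ points. There is a curve $e$ dual to $m$ with $i(e,\gamma)<n$ and $i(T_m(e),\gamma)<n$.
\end{lemma}

\begin{proof}
The curve $\gamma$ divides $m$ into $n$ open segments. Cutting along $m$ gives a connected surface $Z'$ with boundary $m_+\sqcup m_-$, and each segment $s$ has two copies $s_\pm\subset m_\pm$. The curve $\gamma$ becomes $n$ disjoint arcs. Call the components of their complement \textit{regions}. Every region meets $\partial Z'$.

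Some region $R$ meets both $m_+$ and $m_-$. If not, label each region by the boundary component it meets. The regions on the two sides of an arc of $\gamma$ meet $\partial Z'$ next to the same endpoint of that arc, so they have the same label. Since $Z'$ is connected all labels would agree, which is absurd.

If $R\cap\partial Z'=s_+\cup s_-$ for a single segment $s$, then the image of $R$ in $Z$ is a component of $Z\setminus\gamma$ which misses the other segments. This is impossible, as $\gamma$ is nonseparating. Hence $R$ contains $s_+$ and $t_-$ for some segments $s\neq t$. Join them by an arc in $R$, and close it up in $Z$ with either of the two arcs of $m$ between its endpoints. After a small perturbation, the two resulting curves each cross $m$ once, and one is the image of the other under $T_m$. They meet $\gamma$ in $k$ and $n-k$ points, where $0<k<n$ because $s\neq t$.
\end{proof}

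\subsection{A generating criterion}

\begin{proposition}\label{prop:generate}
Let $\Gamma\leq\Mod(Z)$ be a subgroup such that
\begin{enumerate}[label=(\roman*)]
\item $T_m^2\in\Gamma$;
\item $T_c\in\Gamma$ for some curve $c$ dual to $m$;
\item for each push $\overline\varphi$, either $\overline\varphi\in\Gamma$ or $\overline\varphi\,T_m\in\Gamma$.
\end{enumerate}
Then every nonseparating curve lies in one of the orbits $\Gamma m$, $\Gamma c$. If $T_m\in\Gamma$, then $\Gamma=\Mod(Z)$. If $\Gamma\leq\Mod(Z)[q]$ for a quadratic form with $q(m)=0$, then $\Gamma=\Mod(Z)[q]$.
\end{proposition}

\begin{proof}
We first show:
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if $m'\in\Gamma m$ and $e$ is dual to $m'$, then one of the curves $e$, $T_{m'}(e)$ lies in $\Gamma m$ and the other lies in $\Gamma c$.}
\end{equation}
By conjugation we may assume $m'=m$. Isotope $e$ and $c$ so that they cross the tube in the same arc. What remains of each is an arc in $\Sigma$ joining the feet, and a regular neighborhood of the feet together with either arc is a disk. There is an orientation preserving diffeomorphism between these two disks which is the identity near the feet and takes the arc of $c$ to the arc of $e$. By the disk theorem it extends to a diffeomorphism $\varphi$ of $\Sigma$ isotopic to the identity. Then $\overline\varphi(c)=e$ and $\overline\varphi\,T_m(c)=T_m(e)$.

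Put $e_k=T_m^k(e)$. By (iii) and (i), $e_k\in\Gamma c$ for all $k$ of one parity. For those $k$ we have $T_{e_k}\in\Gamma$ by (ii), and the braid relation gives $e_{k+1}=T_m(e_k)=T_{e_k}^{-1}(m)\in\Gamma m$. This proves \eqref{eq:star}.

Let $\gamma$ be nonseparating, and choose $m'\in\Gamma m$ minimizing $i(m',\gamma)$. By Lemma \ref{lem:surgery} and \eqref{eq:star}, the minimum is at most one. If it is zero, there is a curve $e$ dual to both $m'$ and $\gamma$. Then $T_{m'}(e)$ is also dual to $\gamma$, and one of $e$, $T_{m'}(e)$ lies in $\Gamma m$. So in all cases $\gamma$ is dual to a curve of $\Gamma m$, and \eqref{eq:star} gives $\gamma\in\Gamma m\cup\Gamma c$.

If $T_m\in\Gamma$, it follows that $\Gamma$ contains all nonseparating twists, so $\Gamma=\Mod(Z)$. Suppose that $\Gamma\leq\Mod(Z)[q]$ with $q(m)=0$. A curve $\gamma$ with $q(\gamma)=1$ is not in $\Gamma m$, so it is in $\Gamma c$ and $T_\gamma\in\Gamma$. For $g\geq3$ we are done by Theorem \ref{thm:CS}. For $g=1$, the matrices $T_c$ and $T_m^2$ generate the index three subgroup $\Gamma_0(2)$ of $SL_2(\Z)$, and $\Mod(Z)[q]$ also has index three.

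Let $g=2$. The group $\Gamma$ contains the normal subgroup $\Lambda$ generated by the squares of all nonseparating twists. Since $\Mod(Z)$ is generated by the twists about a chain of five curves, $\Mod(Z)/\Lambda$ is a quotient of $S_6$. It surjects onto $Sp_4(\Z/2)\cong S_6$, so it equals this group. In the standard dictionary, nonzero classes of $H_1(Z;\Z/2)$ are 2-element subsets of $\{1,\dots,6\}$, and twists map to the corresponding transpositions. Quadratic forms are partitions of type $1+5$ or $3+3$, and $q=1$ exactly on the pairs contained in one part. In the first case the stabilizer $S_5$ is generated by the transpositions with $q=1$, and we are done. In the second case, say $\{1,2,3\}\sqcup\{4,5,6\}$ with $[m]=\{1,4\}$, these transpositions generate the index two subgroup $S_3\times S_3$ of the stabilizer. Choose a curve $\delta$ disjoint from $m$ with $[\delta]=\{2,5\}$, and push one foot around $\delta$. By (iii) and the formula for disk pushing \cite{Primer}, $\Gamma$ contains an element $T_\delta T_{\delta'}^{-1}T_m^k$, where $[\delta']=[\delta]+[m]=\{3,6\}$. Its image in $S_6$ sends $2$ to $5$, so it lies outside $S_3\times S_3$. Hence $\Gamma=\Mod(Z)[q]$.
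\end{proof}

\section{(Spin) Flexible Surfaces in Simply Connected 4-Manifolds}

We apply Proposition \ref{prop:generate} to the stabilization $Z=\Sigma\#T$. Take a chart $\R^4\subset M$ in which $\Sigma$ is the plane $\R^2$. Then $Z$ is obtained by surgery on an unknotted handle in $\R^3\subset\R^4$. Let $m$ be its belt circle, let $B\subset\R^4$ be a round ball about the origin containing the handle, and let $T_0=Z\cap B$. The $(1,1)$-curve $c$ on the one-holed torus $T_0$ is dual to $m$, and its annular neighborhood is a Hopf band in $\R^3$. By Proposition \ref{prop:hopf},
\begin{equation}\label{eq:c}
T_c\in\E_0(M,Z).
\end{equation}

\begin{lemma}\label{lem:stable}
The surface $Z$ is simple, meridional or of spin type if and only if $\Sigma$ has the same property. Each of the forms $q_Z$ and $q^Z$, when defined, vanishes on $m$.
\end{lemma}

\begin{proof}
The inclusions of $\partial B\setminus\Sigma$ into $B\setminus\Sigma$ and into $B\setminus Z$ induce isomorphisms of infinite cyclic fundamental groups. Since $B$ is parallelizable, they also induce isomorphisms on the fundamental groups of the frame bundles. By van Kampen's theorem, $\Sigma$ and $Z$ have the same groups $G$ and $\widehat G$, with the same elements $\mu$, $\widehat\mu$ and $z$. Peripheral loops over $T_0$ lie in $\pi_1(B\setminus Z)=\langle\mu\rangle$, so the peripheral subgroups agree too.

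The curve $m$ bounds the cocore disk $D$ of the handle. The interior of $D$ misses $Z$ and $e(D)=0$, so $q_Z(m)=0$. For $q^Z$, let $v$ be tangent to $m$ and let $n$ point into $D$. Then $(v,n)$ makes one turn in $TD$, while $(Jv,Jn)$ extends to a normal framing of $D$. This loop of frames is homotopic to $z$, so $q^Z(m)=1+1=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\Sigma$ be a surface in a 4-manifold $M$, and let $Z=\Sigma\#T$.
\begin{enumerate}
\item If $\Sigma$ is meridional and not of spin type, then $\E_0(M,Z)=\E(M,Z)=\Mod(Z)$.
\item If $\Sigma$ is meridional and of spin type, then $\E_0(M,Z)=\E(M,Z)=\Mod(Z)[q^Z]$.
\item If $\Sigma$ is not meridional, then $\E(M,Z)$ does not contain the stabilizer of any quadratic form. The same holds after any further number of stabilizations.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is meridional. By Proposition \ref{prop:push} and \eqref{eq:c}, the group $\Gamma=\E_0(M,Z)$ satisfies (i)--(iii) of Proposition \ref{prop:generate}. In case (a) it also contains $T_m$, so $\Gamma=\Mod(Z)$. In case (b), Lemmas \ref{lem:form} and \ref{lem:stable} give $\Gamma\leq\E(M,Z)\leq\Mod(Z)[q^Z]$ with $q^Z(m)=0$, so the three groups coincide.

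For (c), let $P$ be the peripheral subgroup of $Z$. The meridian is central in $P$, and there is a surjection $\pi_1(Z)\to P/\langle\mu\rangle\neq1$. Its kernel $\Omega$ is preserved by $\E(M,Z)$ and contains all loops in $T_0$. Spheres are meridional, so $Z$ has genus at least two.

Suppose that $\Mod(Z)[q]\leq\E(M,Z)$ for some $q$. The group $\Mod(Z)[q]$ is transitive on the nonseparating curves with a given value of $q$. This follows from Witt's theorem, since the level two subgroup is transitive on the curves in a nonzero mod 2 homology class. Every one-holed torus, in particular $T_0$, contains a curve with $q=1$. Hence all curves with $q=1$ lie in $\Omega$. The band sum of two such curves in disjoint one-holed tori is nonseparating, has $q=0$, and lies in $\Omega$. So all nonseparating curves lie in $\Omega$, and $\Omega=\pi_1(Z)$, a contradiction. The last assertion follows from Lemma \ref{lem:stable}.
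\end{proof}

\begin{againB}
Let $M$ be simply connected and let $\Sigma\subset M$ be any surface with $\pi_1(M\setminus\Sigma)$ cyclic. Then $\Sigma\# T$ is (spin) flexible, and the extensions can be chosen isotopic to the identity of $M$.
\end{againB}

\begin{proof}
The group $G$ is abelian and normally generated by $\mu$, so $\Sigma$ is simple. If $\Sigma$ is not characteristic, then it is not of spin type by Lemma \ref{lem:char}, and Theorem \ref{thm:criterion}(a) applies. If $\Sigma$ is characteristic, then
\[\E_0(M,Z)\leq\E(M,Z)\leq\Mod(Z)[q_Z],\qquad q_Z(m)=0.\]
As above, $\E_0(M,Z)$ satisfies the hypotheses of Proposition \ref{prop:generate}, so these groups are equal.
\end{proof}

\begin{againA}
Let $M$ be simply connected. Every class $x\in H_2(M;\Z)$ has a (spin) flexible representative, and has one in every sufficiently large genus.
\end{againA}

\begin{proof}
We recall the standard construction of a simple representative (compare \cite{BS16}). Start with any connected representative of $x$, and choose generators $w_1,\dots,w_k$ of its knot group $G$. Surgery on a handle whose core starts and ends near the base point and follows $w\in G$ replaces $G$ by $G/\langle\!\langle[\mu,w]\rangle\!\rangle$, by van Kampen's theorem \cite{Boyle}. Do this for $w_1,\dots,w_k$. The resulting surface $\Sigma$ represents $x$, and its meridian is central in its knot group. The meridian also normally generates, because $\pi_1(M)=1$. So $\Sigma$ is simple. By Lemma \ref{lem:stable} its iterated stabilizations are simple, and Theorem \ref{thmB} gives a (spin) flexible representative of every genus greater than that of $\Sigma$.
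\end{proof}

\section{Higher Spin Structures on Genus Minimizing Surfaces}

The goal of this section is the following obstruction, from which we deduce Theorem \ref{thmC}. The surface in it is not assumed to be symplectic, and its knot group is arbitrary.

\begin{theorem}\label{thm:rspin}
Let $(M,\omega)$ be a simply connected symplectic 4-manifold with canonical class $K$. Let $\Sigma\subset M$ be a surface of genus $g\geq2$ whose class $x$ satisfies
\[x^2>0,\qquad[\omega]\cdot x>0,\qquad 2g-2=x^2+K\cdot x.\]
Let $r\geq1$ divide $K+x$. Then there is an $r$-spin structure $\phi$ on $\Sigma$ which is preserved by every diffeomorphism $F$ of $(M,\Sigma)$ that preserves both orientations and satisfies $F^*K=K$.
\end{theorem}

\subsection{Two fillings of $\Sigma\times S^1$}
Let $M$ be simply connected and let $\Sigma\subset M$ have square $n>0$. Blow up $n$ points $p_1,\dots,p_n\in\Sigma$, using local complex coordinates in which $\Sigma$ is a line. The proper transform $\widetilde\Sigma\subset\widetilde M=M\#n\overline{\CP}{}^2$ has square zero. Identify its tubular neighborhood with $\Sigma\times D^2$, and let $W$ be the exterior, so that $\partial W=\Sigma\times S^1$.

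\begin{lemma}\label{lem:W}
The manifold $W$ is simply connected. Let $F$ be a diffeomorphism of $(M,\Sigma)$ preserving both orientations, and let $f$ be isotopic to $F|_\Sigma$. Then there is a diffeomorphism $\widetilde F$ of $\widetilde M$ which equals $f\times\mathrm{id}$ on $\Sigma\times D^2$, acts on $H^2(M;\Z)$ as $F$ does, and fixes the exceptional classes.
\end{lemma}

\begin{proof}
The group $\pi_1(W)$ is normally generated by a meridian, and a meridian bounds a disk in an exceptional sphere. So $\pi_1(W)=1$.

After an isotopy of the pair, $F$ is the identity near each $p_i$ and therefore lifts to $\widetilde M$. By uniqueness of tubular neighborhoods, the lift can be isotoped to have the form $(p,w)\mapsto(f(p),u(p)w)$ on $\Sigma\times D^2$, for some $u:\Sigma\to S^1$. If $[u]=0$ in $H^1(\Sigma;\Z)$, a further isotopy makes $u=1$. It therefore suffices to realize a generating set of $H^1(\Sigma;\Z)$ as the classes $[u]$ of lifts of diffeomorphisms which are isotopic to the identity of $(M,\Sigma)$.

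Let $\gamma$ be a nonseparating curve through $p_1$, with an annular neighborhood $A\subset\Sigma$ missing the other $p_i$. Let $\tau_s$ be an isotopy of $A$, fixed near $\partial A$, which slides a neighborhood of $\gamma$ once along itself. Extend $\tau_s\times\mathrm{id}$ from a thin neighborhood $A\times D^2\subset M$ to an isotopy of $(M,\Sigma)$ supported near $A$. Its final map is the identity near every $p_i$, so it lifts to $\widetilde M$. Under the blow-down, our trivializing section of the normal bundle of $\widetilde\Sigma$ becomes a normal field to $\Sigma$ with a simple zero at each $p_i$. Over $A$ this is a function $\sigma:A\to\mathbb C$ whose only zero is a simple zero at $p_1$. The function $u$ of the lift is the argument of $\sigma/(\sigma\circ\tau_1)$ on $A$, and is $1$ elsewhere. If $\alpha$ is an arc crossing $A$ and missing $p_1$, then $\alpha-\tau_1(\alpha)$ is homologous in $A\setminus\{p_1\}$ to a small circle about $p_1$. So $u$ has degree $\pm1$ along $\alpha$, and $[u]$ is Poincar\'e dual to $\pm[\gamma]$. These classes generate $H^1(\Sigma;\Z)$.
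\end{proof}

The second filling comes from a Lefschetz fibration with full monodromy. Such fibrations are used as a source of flexible surfaces in \cite{BS26}.

\begin{lemma}\label{lem:L}
Let $\Sigma$ have genus $g\geq2$. There is a symplectic 4-manifold $L$ with a Lefschetz fibration $\pi:L\to S^2$, with symplectic fiber $\Sigma$, such that $W'=L\setminus(\Sigma\times\Int D^2)$ has the following properties.
\begin{enumerate}
\item $W'$ is simply connected.
\item Away from the critical points, $K_L|_{W'}=-e(V)$, where $V=\ker d\pi$.
\item Every class in $\Mod(\Sigma)$ has a representative $f$ such that $f\times\mathrm{id}$ extends from $\partial W'$ to a diffeomorphism $F'$ of $W'$ taking fibers to fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain relation, the inverse of a positive nonseparating twist on a closed surface is a product of positive nonseparating twists. Hence the identity has a positive factorization whose factors include the Humphries generators. Let $L$ be the corresponding Lefschetz fibration. It is symplectic with symplectic fibers \cite[Theorem 10.2.18]{GS}. The vanishing cycles normally generate $\pi_1(\Sigma)$, which gives (a). Away from the critical points, $TW'$ is the sum of $V$ and its symplectic complement. The latter is trivial, being pulled back from a disk, and this gives (b).

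For (c), choose a loop of regular values whose monodromy is the given class. Take an isotopy of $S^2$, supported away from the critical values, which drags the disk $D^2$ around this loop and returns it by the identity. Lift it horizontally to $L$. The final map takes fibers to fibers and has the form $(p,w)\mapsto(f_w(p),w)$ over $D^2$. Since $D^2$ is contractible, a fiberwise correction over a slightly larger disk makes $f_w$ independent of $w$.
\end{proof}

\subsection{The product formula}
We regard the Seiberg--Witten invariant of a simply connected 4-manifold $X$ as a function $\SW_X$ on characteristic classes. If $b^+(X)>1$ it has finite support, and orientation preserving diffeomorphisms preserve it up to an overall sign. Write $c(X)=2\chi(X)+3\sigma(X)$. The moduli space of a class $k$ has dimension $\frac14(k^2-c(X))$.

\begin{theorem}[Morgan--Szab\'o--Taubes {\cite[Theorem 3.1]{MST}}]\label{thm:MST}
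For $i=1,2$, let $M_i$ be a closed 4-manifold with $b^+\geq1$, and let $C_i\subset M_i$ be a surface of genus $g\geq2$ and square zero with simply connected exterior $W_i$. Let $k_i\in H^2(M_i;\Z)$ be characteristic, with $k_i\cdot C_i=2g-2$ and $k_i^2=c(M_i)$. Let $X=W_1\cup W_2$ be a fiber sum, and let $\mathcal K$ be the set of characteristic classes $k\in H^2(X;\Z)$ with $k|_{W_i}=k_i|_{W_i}$ and $k^2=c(X)$. Then
\[\sum_{k\in\mathcal K}\SW_X(k)=\pm\SW_{M_1}(k_1)\SW_{M_2}(k_2).\]
If $b^+(M_i)=1$, the invariant of $M_i$ is taken in the chamber determined by $C_i$, namely that of the unperturbed equations for a metric with a long neck along $\partial W_i$.
\end{theorem}

In \cite{MST} the right side is a sum over the pairs $(k_1+2jC_1,\,k_2-2jC_2)$. Under our hypotheses the terms with $j\neq0$ vanish, since one of the two moduli spaces has negative dimension.

Suppose that $M_i$ is symplectic, $k_i$ is its canonical class and $[\omega]\cdot C_i>0$. Then $\SW_{M_i}(k_i)=\pm1$ by Taubes' theorem \cite{Taubes}. This includes the case $b^+(M_i)=1$. Indeed, as the neck is stretched, the period point in the positive cone containing $[\omega]$ tends to the ray through $[C_i]$. It therefore pairs positively with the canonical class, and so lies in Taubes' chamber. The same chamber is used in the proofs of the Thom conjecture in \cite{KM,MST}.

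\begin{proof}[Proof of Theorem \ref{thm:rspin}]
Form $\widetilde M$ and $W$ as above, with exceptional classes $e_1,\dots,e_n$. The proper transform has class $\widetilde x=x-\sum e_i$. A small symplectic blow-up has canonical class $\widetilde K=K+\sum e_i$ and gives $\widetilde x$ positive area. We have
\[\widetilde K\cdot\widetilde x=K\cdot x+x^2=2g-2,\qquad\widetilde K+\widetilde x=K+x.\]
Since $\widetilde x$ restricts to zero on $W$, the class $\widetilde K|_W$ is divisible by $r$.

Let $X=W\cup W'$, glued by the identity of $\Sigma$ times a reflection of $S^1$. It is simply connected, and $b^+(X)=b^+(\widetilde M)+b^+(L)+2g-1>1$. Apply Theorem \ref{thm:MST} with $k_1=\widetilde K$ and $k_2=K_L$. It gives $\eta:=\sum_{k\in\mathcal K}\SW_X(k)=\pm1$. Define
\[\kappa=\eta\sum_{k\in\mathcal K}\SW_X(k)\,k\ \in H^2(X;\Z).\]
The coefficients in this finite sum add up to one. Hence $\kappa|_W=\widetilde K|_W$ is divisible by $r$, and $\kappa|_{W'}=-e(V)$.

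We use $\kappa$ to define $\phi$. Let $\ell$ be a loop in $UT\Sigma$, and let $\gamma$ be its projection to $\Sigma\times\{1\}\subset\partial W$. Then $\ell$ is a nowhere zero section of $\gamma^*V$. Choose maps of disks $A$ into $W$ and $A'$ into $W'$, both with boundary $\gamma$, with $A'$ avoiding the critical points. Let $e(A',\ell)$ be the Euler number of $V$ over $A'$ relative to $\ell$, and set
\[\phi(\ell)=e(A',\ell)+\langle\kappa,[A'-A]\rangle\bmod r.\]
Changing $A$ changes the second term by a multiple of $r$. Changing $A'$ by a 2-cycle $S$ changes the sum by $\langle e(V)+\kappa,S\rangle=0$. So $\phi(\ell)$ is well defined. A homotopy of $\ell$ adds the same annulus to $A$ and $A'$ and changes neither term. Both terms are additive under concatenation of loops. For the fiber of $UT\Sigma$ we may take $A$ and $A'$ constant, and the value is $1$. Thus $\phi$ is an $r$-spin structure.

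Let $F$ be as in the statement. By Lemmas \ref{lem:W} and \ref{lem:L}, there is a diffeomorphism $f$ isotopic to $F|_\Sigma$ such that $f\times\mathrm{id}$ extends to a diffeomorphism $\Psi=\widetilde F|_W\cup F'$ of $X$. Here $\widetilde F$ preserves $\widetilde K$, and $F'$ preserves the oriented bundle $V$. So $\Psi^*$ permutes $\mathcal K$. It multiplies $\SW_X$ by a sign, and summing over $\mathcal K$ shows that this sign is $+1$. Therefore $\Psi^*\kappa=\kappa$. Computing with the disks $\Psi(A)$ and $\Psi(A')$ gives $\phi(df\circ\ell)=\phi(\ell)$, as required.
\end{proof}

\subsection{Algebraic curves}

\begin{corollary}\label{cor:alg}
Let $C$ be a smooth very ample curve of genus at least two on a simply connected projective surface $M$. Suppose that the monodromy group of the linear system $|C|$ is $\Mod(C)[\phi']$, for an $r$-spin structure $\phi'$ with $r$ dividing $K+[C]$. Then a mapping class of $C$ extends to an orientation preserving diffeomorphism of $M$ fixing $K$ if and only if it preserves $\phi'$. In particular $\E_0(M,C)=\Mod(C)[\phi']$.
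\end{corollary}

\begin{proof}
Let $\E_K$ be the group of classes with such an extension. Isotopy extension and Theorem \ref{thm:rspin} give
\[\Mod(C)[\phi']\leq\E_0(M,C)\leq\E_K\leq\Mod(C)[\phi].\]
The difference $\phi-\phi'$ is a class in $H^1(C;\Z/r)$ which is invariant under the twist about every vanishing cycle. It therefore vanishes on every vanishing cycle. By the Lefschetz theorem these span $H_1(C;\Z)$, because $H_1(M;\Z)=0$. Hence $\phi=\phi'$.
\end{proof}

By Banerjee and Salter \cite[Theorem A]{BanerjeeSalter}, the hypothesis holds whenever $\mathcal O(C)$ is the product of a very ample line bundle and a 6-jet ample line bundle.

\begin{againC}
Let $d\geq 6$. The extendable subgroup of any genus minimizing representative of $d[\CP^1]\in H_2(\CP^2;\Z)$ preserves a $(d-3)$-spin structure. For a smooth plane curve, $\E(\CP^2,X_d)=\Mod(X_d)[\phi_d]$.
\end{againC}

\begin{proof}
Let $x=d[\CP^1]$, so that $K+x=(d-3)[\CP^1]$. By \cite{KM}, a genus minimizing representative satisfies $2g-2=x^2+K\cdot x$. A diffeomorphism fixing $x$ acts trivially on $H^2(\CP^2;\Z)$ and so fixes $K$. The first assertion is now Theorem \ref{thm:rspin}. The monodromy group of degree $d$ curves is $\Mod(X_d)[\phi_d]$ by \cite{SalterToric,CalderonSalter}, so the second follows from Corollary \ref{cor:alg}.
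\end{proof}

\section{The Genera of Flexible Surfaces in $\CP^2$ and $S^2\times S^2$}

Theorem \ref{thm:rspin} rules out (spin) flexibility when $r\geq3$, by the following observation.

\begin{lemma}\label{lem:r}
Let $\phi$ be an $r$-spin structure on a surface $\Sigma$ of genus at least two. If $\Mod(\Sigma)[\phi]$ contains the stabilizer of a quadratic form, then $r\leq2$.
\end{lemma}

\begin{proof}
We use two identities of Humphries and Johnson \cite{HJ}. First, $\phi(T_\gamma^k(\delta))=\phi(\delta)\pm k\langle\delta,\gamma\rangle\phi(\gamma)$. Second, the values of $\phi$ on the oriented boundary curves of a subsurface add up to its Euler characteristic. The square of a twist preserves every quadratic form, so the first identity gives $2\phi(\gamma)=0$ for all nonseparating $\gamma$. The second, applied to a pair of pants with nonseparating boundary curves, then gives $2=0$ in $\Z/r$.
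\end{proof}

\subsection{The class $(2,4)$}
For this class $r=2$, and a different obstruction is needed. We use two further results. The first is the theorem of Morgan and Szab\'o \cite{MS} that $\SW_X(0)$ is odd for every smooth 4-manifold $X$ homotopy equivalent to a K3 surface.

The second is the surgery formula of Morgan, Mrowka and Szab\'o \cite{MMS}. Let $X_0$ be a compact simply connected spin 4-manifold with $\partial X_0=T^3$ and $b^+(X_0)\geq2$. For a primitive class $\alpha\in H_1(T^3;\Z)$, let $X_0(\alpha)$ be the result of attaching $T^2\times D^2$ so that $\alpha$ bounds a disk. Let $S(\alpha)$ be the sum of the Seiberg--Witten invariants of the characteristic classes of $X_0(\alpha)$ which restrict to zero on $X_0$. Then, with suitable orientations, $S(\alpha)$ is a linear function of $\alpha$.

\begin{proposition}\label{prop:24}
No genus three representative of $(2,4)\in H_2(S^2\times S^2;\Z)$ is spin-flexible.
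\end{proposition}

\begin{proof}
Let $\Sigma$ be such a representative. Blow up $16$ points, and let $W$ be as in Lemma \ref{lem:W}. Then $\chi(W)=24$ and $\sigma(W)=-16$. The proper transform is characteristic, so $W$ is spin. The induced spin structure on $\Sigma\times S^1$ is a product, and its first factor corresponds to Rochlin's form $q$ of $\widetilde\Sigma$ \cite{KT}. By \cite{FK},
\[\mathrm{Arf}(q)=\tfrac18\bigl(\sigma(\widetilde M)-\widetilde\Sigma^2\bigr)=0\bmod 2.\]
So there is a geometric symplectic basis $a_1,b_1,\dots,a_3,b_3$ with $q(a_i)=0$ for all $i$. The spin structure on $\Sigma$ extends over the handlebody $H$ in which the $a_i$ bound disks. Consequently
\[X=W\cup(H\times S^1)\]
is spin. It is simply connected, because $W$ is and $\pi_1(\Sigma\times S^1)$ surjects onto $\pi_1(H\times S^1)$. It has $\chi=24$ and $\sigma=-16$, so it is a homotopy K3 surface.

Write $H$ as a boundary sum $U\natural H'$, where $U$ is a solid torus with meridian $a_1$ and longitude $b_1$. Let $\zeta$ be the core of $U$, and let $X_0$ be the exterior of the torus $\zeta\times S^1$ in $X$. Since $\pi_1(\Sigma)$ surjects onto $\pi_1(H\setminus\zeta)$, the manifold $X_0$ is simply connected. It is spin and $b^+(X_0)=2$. Regard $a_1,b_1$ as classes on $\partial X_0$, so that $X=X_0(a_1)$. Then
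\[S(a_1)=\sum_{j\in\Z}\SW_X\bigl(2j[\zeta\times S^1]\bigr)\]
is odd, because $\SW_X(0)$ is odd and $\SW_X(-k)=\pm\SW_X(k)$. Put $\alpha_t=(4t+1)a_1+2b_1$. By the surgery formula, $|S(\alpha_t)|\to\infty$ as $t\to\infty$.

On the other hand, $X_0(\alpha_t)=W\cup(H_t\times S^1)$, where $H_t=U_t\natural H'$ and $U_t$ is the solid torus with boundary $\partial U$ and meridian $\alpha_t$. Let $f_t$ be a diffeomorphism of $\Sigma$, supported in the one-holed torus $\Sigma\cap\partial U$, which acts on the basis $a_1,b_1$ by the matrix
\[\begin{pmatrix}4t+1&2t\\2&1\end{pmatrix}.\]
It takes $a_1$ to $\alpha_t$, so it extends to a diffeomorphism $H\to H_t$. It acts trivially on $H_1(\Sigma;\Z/2)$, so it preserves $q_\Sigma$. If $\Sigma$ were spin-flexible, then $f_t\times\mathrm{id}$ would extend over $W$ by Lemma \ref{lem:W}, and $X_0(\alpha_t)$ would be diffeomorphic to $X$. This would give $|S(\alpha_t)|\leq\sum_k|\SW_X(k)|$ for all $t$, a contradiction.
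\end{proof}

\subsection{The classification}
For existence in minimal genus we rely on the following computation.

\begin{theorem}[Cr\'etois--Lang \cite{CL1,CL2}]\label{thm:CL}
Let $C\subset\CP^1\times\CP^1$ be a smooth curve of bidegree $(a,b)$ with $a,b\geq3$, and let $r=\gcd(a-2,b-2)$. The monodromy group of $|C|$ is $\Mod(C)$ if $r=1$, and is the stabilizer of a 2-spin structure if $r=2$.
\end{theorem}

\begin{againD}
Let $M=\CP^2$ or $S^2\times S^2$. A class $x\in H_2(M;\Z)$ has a (spin) flexible representative of genus $g$ if and only if $g\geq g_{\min}(x)+\epsilon(x)$.
\end{againD}

\begin{proof}
Reversing the orientation of the surface, or reflecting a factor of $S^2\times S^2$, does not affect (spin) flexibility. Neither does exchanging the factors. So we may assume $d\geq0$, respectively $0\leq a\leq b$.

Each such class has a simple representative of genus $g_{\min}(x)$. If $x^2>0$, take a smooth algebraic curve; its knot group is abelian by Nori's theorem \cite[Proposition 3.27]{Nori}. If $x=0$, take an unknotted sphere. If $x=(0,b)$, take $b$ parallel spheres. Their complement has a fundamental group generated by one meridian of each, and we join them by $b-1$ tubes which identify these meridians. By Lemma \ref{lem:stable} and Theorem \ref{thmB}, $x$ has (spin) flexible representatives of every genus $g>g_{\min}(x)$. It remains to consider $g=g_{\min}(x)$.

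Suppose that $\epsilon(x)=1$. For $\CP^2$, Theorem \ref{thmC} and Lemma \ref{lem:r} show that no representative of this genus is (spin) flexible. For $S^2\times S^2$ we have $K+x=(a-2,b-2)$. An isometry of the intersection form which fixes $x$ is the identity or the exchange of factors, so it fixes $K$. If $\gcd(a-2,b-2)\geq3$, we conclude by Theorem \ref{thm:rspin} and Lemma \ref{lem:r}. The class $(2,4)$ is covered by Proposition \ref{prop:24}.

Suppose that $\epsilon(x)=0$. There is nothing to prove if $g_{\min}(x)=0$. Plane cubics and quartics are flexible \cite[Theorem 4.2]{HiroseCP2}, and quintics are spin-flexible \cite{SalterQuintic}. Let $C$ be a smooth curve of bidegree $(a,b)$ with $a,b\geq3$. If $r=1$, then $C$ is flexible by Theorem \ref{thm:CL}. If $r=2$, then $C$ is characteristic and $\Mod(C)[q]\leq\E(M,C)\leq\Mod(C)[q_C]$ for some quadratic form $q$. As in the proof of Corollary \ref{cor:alg}, this forces $q=q_C$, so $C$ is spin-flexible.

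The remaining classes are $(2,b)$ with $b=2,3$. The graphs of the rational maps $u\mapsto u$ and $u\mapsto u/(1-u^{b-1})$ form a curve in this class, up to the order of the factors. Its only singular point is a contact of order $b$ at the origin. A nearby smooth curve $C$ is the Milnor fiber of this singularity with two disks attached. The Milnor fiber is isotopic to the fiber surface of the $(2,2b)$ torus link, which is a linear plumbing of $2b-1$ Hopf bands. By Proposition \ref{prop:hopf}, the twists about a chain of $2b-1$ curves extend. Since $C$ has genus $b-1\leq2$, these twists generate $\Mod(C)$.
\end{proof}

\end{document}
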